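\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,noend]{algorithm2e}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cl}{cl}

\title{Learning algebraic branching programs of small width\\ without knowing the variable order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of learning a polynomial from its values when it has a read-once oblivious algebraic branching program of width $w$ in an unknown variable order. For $n$ variables of degree at most $d$, we give a randomized algorithm that finds an order of width $2^{O(w^4)}$ in time $2^{O(w^2)}\poly(n,d)$. Hence programs of constant width can be learned in polynomial time, in the worst case, by programs of constant width. Some loss in width is unavoidable: it is NP-hard to decide whether an order of width $36$ exists. The algorithm extends to tree tensor networks on an unknown tree.
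\end{abstract}

\section{Introduction}

Read-once oblivious algebraic branching programs (ROABPs) go back to the work of Nisan \cite{Nis} on noncommutative computation. Such a program writes a polynomial as a product of matrices, each of which depends on its own single variable. The largest dimension of these matrices is the width. ROABPs are a central model in polynomial identity testing and circuit reconstruction \cite{FS}.

The same objects are called tensor trains in numerical analysis \cite{Ose} and matrix product states in physics. Replacing the path of matrices by a tree gives tree tensor networks \cite{HK}. These families contain hidden Markov models, discrete latent tree models and ordered binary decision diagrams. In all of them the size of the representation depends on how the variables are arranged. A polynomial of width $2$ in one order may need exponential width in another.

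\subsection*{Structure learning}

When the order is given, an ROABP can be learned from evaluations in randomized polynomial time \cite{BBBKV,KS}. The difficulty is to find the order. Bhargava, Dutta, Ghosh and Tengse \cite{BDGT} proved by a reduction from cutwidth that this is NP-hard when the width is part of the input. They also gave an algorithm for generic programs, whose running time is $n^{O(\log w)}$ when the individual degree is constant. Neither result decides the worst case for a fixed width. The algorithm relies on genericity, and the reduction gives no hardness there because cutwidth is fixed-parameter tractable \cite{TSB}. To our knowledge, no polynomial-time algorithm was known for general fixed $w$, even if the output is allowed to be any circuit of polynomial size.

Worst-case algorithms are available for other read-once models, such as formulas \cite{SV} and determinants \cite{ACGGRS}. For tensor networks, the tree is usually chosen by heuristics; see \cite{BG}. For decision diagrams, optimizing the order is NP-hard \cite{BW}.

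\subsection*{Our contributions}

We settle the case of constant width in both directions. From a black box for a polynomial of width $w$, we compute a program of width $2^{O(w^4)}$ in time $2^{O(w^4)}\poly(n,d)$, with no genericity assumption (Theorem~\ref{th:main}). A similar statement holds for trees (Theorem~\ref{th:tree}). In contrast, finding the optimal order is NP-hard already for width $36$, and so is avoiding a nearly quadratic loss (Theorem~\ref{th:hard}). We do not determine the best possible loss, which lies between these two bounds.

Our starting point is the algorithm of Devroye, Lugosi and Zwiernik \cite{DLZ}, which recovers a latent tree from pairwise correlations. It chooses many pivots at once and builds the \emph{skeleton} that connects them. The other nodes fall into \emph{bags} that hang from the skeleton, and a depth-first search shows that the bags are small, so that few rounds are needed. We use skeletons and bags twice. First, they let us prove that pairwise covariances, taken at a random point, control the ranks that determine the width (Lemma~\ref{lem:main}). This matters because the rank of a covariance block is submodular, whereas the logarithm of the true rank is not. Second, they drive the search for the order. Each round of our recursion increases the width, so we take about $n^{1/k}$ pivots, where $k=2w$. This is enough to finish in $k$ rounds, and few enough to order the resulting pieces by a search whose exponent is linear in $k$.

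Several other ideas are borrowed. Mixed second derivatives were used to measure information flow by Abelson \cite{Abe}, and ranks of covariance blocks were used to find separators in \cite{LTVZ}. Lemma~\ref{lem:basis} is close to the cone-closed bases of \cite{FGS}. Lemma~\ref{lem:tree} is a version of the algorithm of Oum and Seymour \cite{OS}, and Lemma~\ref{lem:fill} follows Nagamochi \cite{Nag}. Our solid sets are a two-part analogue of the titanic sets in \cite{RS,HO}. An exact fixed-parameter algorithm for ordering the rows of a matrix with small cut ranks is known over a fixed finite field \cite{JKO}. It does not apply here, since our field must grow with $n$.

\section{Preliminaries and basic results}

\subsection{Orders, trees and ranks}

Let $V=[n]$ with $n\ge2$, and let $f\in\F[x_1,\ldots,x_n]$ be a nonzero polynomial of degree at most $d$ in each variable. For $A\subseteq V$ write $\bar A=V\setminus A$. Arrange the coefficients of $f$ in a matrix whose rows are the monomials in $x_A$ and whose columns are the monomials in $x_{\bar A}$. Let $r(A)=r(\bar A)$ be its rank and $U_A\subseteq\F[x_A]$ its column space. If $A$ and $B$ are disjoint, then $f\in U_A\otimes U_B\otimes\F[x_{\overline{A\cup B}}]$. Therefore
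\begin{equation}\label{eq:prod}
U_{A\cup B}\subseteq U_A\otimes U_B\qquad\text{and}\qquad r(A\cup B)\le r(A)\,r(B).
\end{equation}

A \emph{tree on $V$} has leaf set $V$ and inner nodes of degree three. Each edge divides $V$ into two \emph{sides}. For a set function $\phi$, the \emph{$\phi$-width} of a tree is the maximum of $\phi$ over all sides. The $\phi$-width of an order of $V$ is the maximum of $\phi$ over its prefixes.

An \emph{ROABP of width $w$} in the order $\sigma$ is a factorization
$$f=M_1(x_{\sigma(1)})M_2(x_{\sigma(2)})\cdots M_n(x_{\sigma(n)})$$
into matrices of univariate polynomials with at most $w$ rows and columns, where $M_1$ is a row and $M_n$ is a column. A \emph{tree tensor network of width $w$} gives each edge of a tree on $V$ an index with at most $w$ values. Each inner node carries a three-way array, each leaf $i$ carries a vector of polynomials in $x_i$, and $f$ is obtained by multiplying these and summing over all indices. In both cases the least possible width is the $r$-width of the order or tree \cite{Nis,HK}.

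We access $f$ through a black box for its values and count field operations. Random elements are drawn from a finite set $\Omega\subseteq\F$. As usual, if $\F$ is too small, the black box is evaluated over an extension field. This does not change any rank.

\subsection{Skeletons and bags}

The following is the form of the decomposition of \cite{DLZ} that we need.

\begin{lem}\label{lem:skel}
Let $T$ be a tree on $X$, and let $Q\subseteq X$ with $|Q|\ge2$. Then $X\setminus Q$ can be partitioned into at most $2|Q|-3$ bags with two properties. The complement of each bag is the union of two disjoint sides. Each bag is the union of two intervals of the cyclic order in which a depth-first search visits the leaves.
\end{lem}

\begin{proof}
The skeleton is the smallest subtree that contains $Q$. It has $|Q|$ leaves and $|Q|-2$ nodes of degree three, and these cut it into $2|Q|-3$ paths. Every leaf outside $Q$ is attached to the skeleton at an interior node of one of the paths. Put the leaves attached to the same path in one bag. If the bag is nonempty, deleting the first and last edges of the path leaves three components, and the bag is the set of leaves of $T$ in the middle one. The search crosses each of the two edges twice, so it visits this component in two stretches.
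\end{proof}

\subsection{The covariance matrix of a polynomial}

Define the Hasse derivatives $D^uf$ by $f(x+z)=\sum_u D^uf(x)z^u$. Write $D_i^e$ for $D^u$ when $u_i=e$ and all other coordinates of $u$ vanish. The \emph{covariance matrix} $H$ has rows and columns indexed by $V\times[d]$. Its entries are
$$
H_{(i,e),(j,e')}\;=\;f\cdot D_i^eD_j^{e'}f-D_i^ef\cdot D_j^{e'}f\qquad\text{for }i\ne j,
$$
and zero for $i=j$. Section~\ref{sec:models} explains the name. For $a\in\F^n$, each block of $H(a)$ is determined by the restriction of $f$ to two variables, with the others fixed at $a$. So $H(a)$ can be interpolated from $O(n^2d^2)$ evaluations.

Let $H[A,B]$ be the submatrix with rows $A\times[d]$ and columns $B\times[d]$. The \emph{cut rank} is
$$\lambda(A)=\rank H[A,\bar A],$$
computed over $\F(x)$. The cut rank of any symmetric matrix is symmetric and submodular \cite{OS}, so
\begin{align}
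\lambda(A\cap B)+\lambda(A\cup B)&\le\lambda(A)+\lambda(B),\label{eq:sub}\\
\lambda(A\setminus B)+\lambda(B\setminus A)&\le\lambda(A)+\lambda(B).\label{eq:pos}
\end{align}
A submodular function can be minimized over all sets between two given sets with polynomially many evaluations and operations \cite{Sch}.

\subsection{Recovering a program from an order}

The next fact is standard; see \cite{BBBKV,KS} for orders. We include a proof that also covers trees.

\begin{lem}\label{lem:recover}
Given an order or a tree of $r$-width at most $W$, a corresponding ROABP or network of width at most $W$ can be computed in time $\poly(n,d,W)$. The failure probability is at most $2n^2dW^2/|\Omega|$.
\end{lem}

\begin{proof}
Root the tree in the middle of an edge. In the case of an order, regard each prefix as the parent of the previous prefix and of one variable. This gives at most $2n$ sets $A$, and by \eqref{eq:prod} each has $r(A)\le W^2$.

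For each $A\ne V$, draw $W^2$ random assignments to $x_A$ and $W^2$ to $x_{\bar A}$, and evaluate $f$ on all pairs. Write $f=\sum_{l\le r(A)}p_l(x_A)q_l(x_{\bar A})$ with linearly independent $p_l$ and linearly independent $q_l$. A fixed minor of order $r(A)$ is then a product of two nonzero determinants in the random points, of total degree at most $ndW^2$. By the Schwartz--Zippel lemma, all the matrices have rank $r(A)$, except with the stated probability.

A maximal nonsingular submatrix gives a basis of $U_A$ made of restrictions of $f$, together with points at which elements of $U_A$ can be interpolated. For $A=V$ the basis is $f$ itself. If $A$ has children $A'$ and $A''$, then by \eqref{eq:prod} its basis can be expanded in products of their bases. We find the coefficients by interpolating at the product points. For singletons we use univariate interpolation. These expansions form the required network, or, for an order, the matrices $M_i$.
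\end{proof}

\section{The new algorithm}

The algorithm evaluates the covariance matrix at one random point and then works with cut ranks only. It first builds an auxiliary tree, which supplies the skeletons and bags used to construct the order. Let $W=2^{72w^4}$ and $|\Omega|\ge2^{n+4}(ndW)^2$.

\medskip
\begin{algorithm}[H]
\caption{Outline of the algorithm}\label{alg:main}
Draw $a$ uniformly from $\Omega^n$, compute $H(a)$, and set $k\leftarrow2w$\;
Find a tree $T$ on $V$ whose cut ranks in $H(a)$ are at most $4k$ (Lemma~\ref{lem:tree})\;
Set $\sigma\leftarrow\textsc{arrange}(V)$\;
Compute an ROABP in the order $\sigma$ (Lemma~\ref{lem:recover})\;
\end{algorithm}
\medskip

The following two theorems are proved in Section~\ref{sec:analysis}.

\begin{thm}\label{th:main}
Let $\F$ be any field, and suppose that $f$ has an ROABP of width $w$ in some order. With probability at least $3/4$, Algorithm~\ref{alg:main} finds an order of $r$-width at most $2^{72w^4}$ and an ROABP for $f$ of at most that width. Finding the order takes time $2^{O(w^2)}\poly(n,d)$, and the total time is $2^{O(w^4)}\poly(n,d)$.
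\end{thm}

\begin{thm}\label{th:tree}
Suppose that $f$ has a tree tensor network of width $w$ on some tree. With probability at least $3/4$, one can compute a network for $f$ of width at most $2^{8w^3}$ in time $2^{O(w^3)}\poly(n,d)$.
\end{thm}

In the rest of this section, $H$ is any symmetric matrix over $\F$ indexed by $V\times[d]$, $\lambda$ is its cut rank, and $k\ge1$ is an integer. The procedure \textsc{arrange} is built from two operations, \textsc{split} and \textsc{fill}.

\subsection{The operation ``split''}

Call $Y\subseteq V$ \emph{solid} if it is not the union of two sets $Z_1,Z_2$ with $\lambda(Z_1),\lambda(Z_2)<\lambda(Y)$.

\begin{lem}\label{lem:split}
Let $b=\lambda(Y)$. In time $4^b\poly(n,d)$, the operation \textsc{split} either certifies that $Y$ is solid or partitions $Y$ into two nonempty sets of cut rank less than $b$. Repeating it partitions $Y$ into at most $2^b$ solid sets, each of cut rank at most $b$.
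\end{lem}

\begin{proof}
For $Z\subseteq Y$, let $\cl(Z)$ be the largest minimizer of $\lambda$ among the sets between $Z$ and $Y$. It exists by \eqref{eq:sub}, and every strictly larger subset of $Y$ has larger cut rank. If $Z\subseteq\cl(Z')$, then $\lambda(\cl(Z)\cap\cl(Z'))\ge\lambda(\cl(Z))$. Hence \eqref{eq:sub} gives $\lambda(\cl(Z)\cup\cl(Z'))\le\lambda(\cl(Z'))$, and so $\cl(Z)\subseteq\cl(Z')$.

Start a branching search from $Z_1=Z_2=\cl(\emptyset)$. Abandon a branch when $\lambda(Z_1)\ge b$ or $\lambda(Z_2)\ge b$. Otherwise, stop if $Z_1\cup Z_2=Y$. If not, choose $i\in Y\setminus(Z_1\cup Z_2)$ and branch on replacing $Z_1$ by $\cl(Z_1\cup\{i\})$ or $Z_2$ by $\cl(Z_2\cup\{i\})$. Each step increases $\lambda(Z_1)+\lambda(Z_2)$, so the depth is at most $2b$.

Suppose that $Y=Y_1\cup Y_2$ with both cut ranks below $b$. Follow the branch that always adds $i$ to a set $Z_j$ with $i\in Y_j$. It maintains $Z_j\subseteq\cl(Y_j)$, and thus $\lambda(Z_j)\le\lambda(\cl(Y_j))<b$. So the search finds a cover $Z_1,Z_2$. By \eqref{eq:pos}, one of $(Z_1\setminus Z_2,Z_2)$ and $(Z_1,Z_2\setminus Z_1)$ is a partition with both cut ranks below $b$. Neither part equals $Y$, so both are nonempty. The last assertion follows by induction on $b$.
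\end{proof}

This operation already produces the auxiliary tree.

\begin{lem}\label{lem:tree}
If some tree on $V$ has $\lambda$-width at most $k$, then a tree of $\lambda$-width at most $4k$ can be found in time $2^{O(k)}\poly(n,d)$.
\end{lem}

\begin{proof}
We first show that a set $Y$ with $b=\lambda(Y)>3k$ is not solid. Let $R$ be a column basis of $H[Y,\bar Y]$. Give each $i\in V$ a weight equal to the number of its columns in $R$. This weight is at most $\lambda(\{i\})\le k<b/3$.

The assumed tree has an edge whose two sides both weigh at most $2b/3$. Otherwise we could direct every edge towards its side of weight above $2b/3$, and some node would be a sink. A leaf is too light to be a sink, and an inner sink would have three branches of weight below $b/3$ each.

Let $S$ be either side of this edge. The column space of $H[Y\cap S,\overline{Y\cap S}]$ is spanned by the columns of $Y\setminus S$ and those in $R$. The ones that belong to variables outside $S$ have rank at most $\lambda(S)\le k$, and at most $2b/3$ others remain. Hence $\lambda(Y\cap S)\le k+2b/3<b$. This holds for both sides, so $Y$ is not solid.

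Now divide $V$ recursively until only singletons remain. If the current set is not solid, apply \textsc{split}. If it is solid, its cut rank is at most $3k$, and we separate one arbitrary variable from it. By \eqref{eq:pos}, the remainder has cut rank at most $4k$. The recursion tree, with its root suppressed, has $\lambda$-width at most $4k$.
\end{proof}

The point of solid sets is that they can be kept together in an order at no cost.

\begin{lem}\label{lem:contract}
Suppose that some order has $\lambda$-width at most $k$, and let $V$ be partitioned into solid blocks. Then the blocks can be ordered so that every union of initial blocks has cut rank at most $k$.
\end{lem}

\begin{proof}
We treat the blocks one at a time. We maintain a chain $\emptyset=S_0\subset\cdots\subset S_N=V$ of sets of cut rank at most $k$, in which each step adds a treated block or a single variable of an untreated block. Initially this is the chain of prefixes of the given order.

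Let $Y$ be the next block and $b=\lambda(Y)$. Let $\tau$ be the least index such that $\lambda(Z)\ge b$ whenever $Y\cap S_\tau\subseteq Z\subseteq Y$. The index $N$ has this property, so $\tau$ exists. For $i\ge\tau$ we have $\lambda(Y\cap S_i)\ge b$, and \eqref{eq:sub} gives $\lambda(S_i\cup Y)\le\lambda(S_i)$. For $i<\tau$ there is a set $Z$ with $Y\cap S_i\subseteq Z\subseteq Y$ and $\lambda(Z)<b$. Since $Y=Z\cup(Y\setminus S_i)$ is solid, $\lambda(Y\setminus S_i)\ge b$. Then \eqref{eq:pos} gives $\lambda(S_i\setminus Y)\le\lambda(S_i)$.

Replace $S_i$ by $S_i\setminus Y$ for $i<\tau$ and by $S_i\cup Y$ for $i\ge\tau$, and delete repetitions. If $\tau=0$, put $\emptyset$ in front. If $\tau>0$, minimality shows that step $\tau$ added a variable of $Y$. In either case the new chain adds exactly $Y$ in one step, and its other steps are as before.
\end{proof}

\subsection{The operation ``fill''}

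Fix a partition of $V$ into $p\ge2$ blocks. In this subsection all sets are unions of blocks. A \emph{valid chain} adds one block at a time and has cut rank at most $k$ throughout.

\begin{lem}\label{lem:fill}
For $A\subseteq B$, the operation $\textsc{fill}(A,B)$ finds a valid chain from $A$ to $B$, if there is one, in time $p^{O(k)}\poly(n,d)$.
\end{lem}

\begin{proof}
If $\lambda(A)>k$ or $\lambda(B)>k$, report failure. If $B\setminus A$ has at most one block, return the trivial chain. Otherwise try each ordered pair $s,t$ of distinct blocks in $B\setminus A$, as follows.

Let $c$ be the minimum of $\lambda$ over the sets between $A\cup s$ and $B\setminus t$, and skip the pair if $c>k$. Insert minimizers into the chain $A\cup s\subseteq B\setminus t$ until no minimizer lies strictly between two consecutive members. Each insertion can be found by trying a block to include and a block to exclude, and minimizing. Let $Y_0\subseteq\cdots\subseteq Y_l$ be the resulting chain. Call $\textsc{fill}(Y_j,Y_{j+1})$ for every $j$. If all the calls succeed, concatenate their chains and add $A$ and $B$ at the ends.

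Suppose that a valid chain exists, and let $s$ and $t$ be its first and last blocks. Then $c\le k$. Let $S$ lie between $A\cup s$ and $B\setminus t$, and let $Y$ be a minimizer. Both $S\cup Y$ and $S\cap Y$ have cut rank at least $c$, so by \eqref{eq:sub} both have cut rank at most $\lambda(S)$. The latter conclusion also holds for $Y=Y_0$ and $Y=Y_l$ in the expressions $S\cup Y_0=S$ and $S\cap Y_l=S$. Hence, as $S$ runs through the valid chain from $A\cup s$ to $B\setminus t$, the sets $(S\cup Y_j)\cap Y_{j+1}$ form a valid chain from $Y_j$ to $Y_{j+1}$, up to repetitions. By induction all the calls succeed.

Every set strictly between $Y_j$ and $Y_{j+1}$ has cut rank greater than $c$. So $c$ increases along each branch of the recursion, and the depth is at most $k+2$. Each call makes at most $p^3$ further calls.
\end{proof}

\subsection{The procedure arrange}

For $Y\subseteq X\subseteq V$, let $\lambda_X(Y)=\rank H[Y,X\setminus Y]$. This is the cut rank of a principal submatrix, so the preceding lemmas apply to it. Restricting an order or a tree to $X$, and replacing $\lambda$ by $\lambda_X$, does not increase its width. Here a tree is restricted by taking the subtree that connects $X$ and suppressing nodes of degree two.

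Let $T$ be a tree of $\lambda$-width at most $4k$, and put $m=\lceil2n^{1/k}\rceil$. Since $T$ is known, we can space the pivots evenly instead of sampling them as in \cite{DLZ}.

\medskip
\begin{algorithm}[H]
\caption{$\textsc{arrange}(X)$}\label{alg:arrange}
\lIf{$|X|=1$}{return $X$}
Restrict $T$ to $X$ and list its leaves in depth-first order\;
Let $Q$ consist of every $\lceil|X|/m\rceil$-th leaf, starting with the first\;
Partition $X$ into the singletons of $Q$ and the bags of Lemma~\ref{lem:skel}\;
Refine each part into blocks that are solid for $\lambda_X$, using \textsc{split}\;
Order the blocks as $X_1,\ldots,X_p$ by applying $\textsc{fill}(\emptyset,X)$ to $\lambda_X$\;
Return the concatenation of $\textsc{arrange}(X_1),\ldots,\textsc{arrange}(X_p)$\;
\end{algorithm}
\medskip

\begin{prop}\label{prop:arrange}
If some order has $\lambda$-width at most $k$, then $\textsc{arrange}(V)$ returns an order of $\lambda$-width at most $9k^2$ in time $2^{O(k^2)}\poly(n,d)$.
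\end{prop}

\begin{proof}
Consider a call with $|X|\ge2$. We have $2\le|Q|\le m$, and every cyclic interval without a pivot has fewer than $|X|/m$ leaves. By Lemma~\ref{lem:skel}, each bag has fewer than $2|X|/m\le|X|n^{-1/k}$ elements. Thus all sets at depth $k$ of the recursion are singletons.

There are at most $3m$ parts. By Lemma~\ref{lem:skel} and \eqref{eq:sub}, each has $\lambda_X\le8k$. Lemma~\ref{lem:split} then gives $p\le3m\,2^{8k}$ and $\lambda_X(X_j)\le8k$ for all $j$. By Lemma~\ref{lem:contract}, the call to \textsc{fill} succeeds. Since $m\le3n^{1/k}$, its cost is
$$p^{O(k)}\poly(n,d)=2^{O(k^2)}\poly(n,d),$$
where the degree of the polynomial does not depend on $k$. This also bounds the cost of the calls to \textsc{split}. There are at most $kn$ calls of \textsc{arrange} on sets that are not singletons.

A prefix of the output has the form $Z\cup Y$, where $Z=X_1\cup\cdots\cup X_{j-1}$ and $Y$ is a prefix of the order of $X_j$. Separating the columns of $H[Y,X\setminus Y]$ that lie inside and outside $X_j$, we obtain
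$$
\lambda_X(Z\cup Y)\le\lambda_X(Z)+\lambda_X(Y)\le k+\lambda_X(X_j)+\lambda_{X_j}(Y)\le9k+\lambda_{X_j}(Y).
$$
So each of the at most $k$ rounds adds at most $9k$ to the width.
\end{proof}

\section{The width of the output}\label{sec:analysis}

\subsection{Proof of Theorems~\ref{th:main} and \ref{th:tree}}

We return to the covariance matrix of $f$. Let $\lambda$ be its cut rank over $\F(x)$, and let $\lambda^a$ be the cut rank of $H(a)$. For each $A$, fix a largest nonzero minor of $H[A,\bar A]$. Its degree is at most $2(nd)^2$. By the Schwartz--Zippel lemma and the union bound, $\lambda^a(A)=\lambda(A)$ for all $A\subseteq V$, except with probability $2^{n+1}(nd)^2/|\Omega|\le1/8$. We condition on this event.

Under the hypothesis of either theorem, Lemma~\ref{lem:main} below gives
\begin{equation}\label{eq:compare}
\lambda(A)<r(A)\le2^{2w^2\lambda(A)}\qquad\text{for all }A\subseteq V.
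\end{equation}

In Theorem~\ref{th:main}, the hidden order therefore has $\lambda$-width at most $w$. A singleton is the difference of two prefixes, so by \eqref{eq:pos} it has cut rank at most $2w$. Hence the caterpillar tree that follows the hidden order has $\lambda$-width at most $k=2w$. Lemma~\ref{lem:tree} and Proposition~\ref{prop:arrange} give an order of $\lambda$-width at most $36w^2$ in time $2^{O(w^2)}\poly(n,d)$. By \eqref{eq:compare}, its $r$-width is at most $2^{72w^4}$. Lemma~\ref{lem:recover} computes the program and fails with probability at most $1/8$.

In Theorem~\ref{th:tree}, the hidden tree has $\lambda$-width at most $w$. Lemma~\ref{lem:tree} with $k=w$ gives a tree of $\lambda$-width at most $4w$, and hence of $r$-width at most $2^{8w^3}$. We finish with Lemma~\ref{lem:recover}. \hfill$\square$

\subsection{The main technical lemma}

\begin{lem}\label{lem:main}
For every $A\subseteq V$ we have $\lambda(A)\le r(A)-1$. If some order or some tree has $r$-width at most $w$, then also
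$$r(A)\le2^{2w^2\lambda(A)}.$$
\end{lem}

The matrix $H$ sees only derivatives in one variable on each side of a cut. The next lemma shows that such derivatives control all the others. It holds in every characteristic.

\begin{lem}\label{lem:basis}
Let $g$ be a nonzero vector of polynomials in $y=(y_1,\ldots,y_l)$ over a field $K$. Suppose that $g$ and the vectors $D_j^eg$ span a space of dimension $t+1$ over $K(y)$. Then the span of all the derivatives $D^ug$ has a basis of at most $2^t$ such derivatives, which together involve at most $t$ variables.
\end{lem}

\begin{proof}
Fix a monomial order $\prec$ on exponent vectors. Call $u$ \emph{new} if $D^ug$ is not in the span of the $D^{u'}g$ with $u'\prec u$. The derivatives with new exponents form a basis, and $0$ is new.

Suppose that $u$ is not new and that $u$ and $v$ have disjoint supports. After clearing denominators, we have polynomials $c\ne0$ and $c_{u'}$ with
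$$c\,D^ug=\sum_{u'\prec u}c_{u'}D^{u'}g.$$
Apply $D^v$ and use the Leibniz rule. Recall that $D^{v'}D^{u'}$ is an integer multiple of $D^{u'+v'}$, and that the multiplier is $1$ when the supports are disjoint. The left side therefore contains the term $c\,D^{u+v}g$. Every other term on either side is a multiple of a derivative whose exponent precedes $u+v$. So $u+v$ is not new.

It follows that if $u$ is new, then so is the vector obtained by keeping only its $j$-th coordinate. Let $t_j$ be the number of new nonzero exponents supported on $\{j\}$. Their derivatives, over all $j$, are linearly independent together with $g$. Hence $\sum_jt_j\le t$. Only variables with $t_j>0$ occur in new exponents, and there are at most $\prod_j(1+t_j)\le2^t$ new exponents.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We may assume that $A$ and $\bar A$ are nonempty. For $Y\subseteq V$, let $\cE_Y$ be the set of exponents in $\{0,\ldots,d\}^n$ supported in $Y$. Let $\cS_Y\subseteq\cE_Y$ contain those with at most one nonzero coordinate. Define $N_{u,v}=D^{u+v}f$, and take all ranks over $\F(x)$.

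The matrix $N[\cE_Y,\cE_{\bar Y}]$ is the coefficient matrix of $f(x+z)$ as a polynomial in $z$. The shift acts invertibly on each side of the cut, so
\begin{equation}\label{eq:N}
\rank N[\cE_Y,\cE_{\bar Y}]=r(Y).
\end{equation}
The Schur complement of the entry $N_{0,0}=f$ in $N[\cS_A,\cS_{\bar A}]$ is $H[A,\bar A]/f$. Thus
\begin{equation}\label{eq:S}
\rank N[\cS_A,\cS_{\bar A}]=\lambda(A)+1,
\end{equation}
and the first inequality follows from \eqref{eq:N}.

For the second, define $t$ by $t+1=\rank N[\cS_A,\cE_{\bar A}]$. Apply Lemma~\ref{lem:basis} to $g=(D^vf)_{v\in\cE_{\bar A}}$, with variables $x_A$ and $K=\F(x_{\bar A})$. By \eqref{eq:N}, it gives $r(A)\le2^t$. It remains to prove that $t\le2w^2\lambda(A)$.

Apply Lemma~\ref{lem:basis} again, now to $g=(D^uf)_{u\in\cS_A}$, with variables $x_{\bar A}$ and $K=\F(x_A)$. By \eqref{eq:S}, there is a set $Q\subseteq\bar A$ such that
$$|Q|\le\lambda(A)\qquad\text{and}\qquad t+1=\rank N[\cS_A,\cE_Q].$$
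If $Q$ is empty, this matrix has one column and $t=0$.

Otherwise we use $Q$ as a set of pivots in the hidden structure. We claim that $V\setminus Q$ can be partitioned into at most $2|Q|$ bags $Y$ with $r(Y)\le w^2$. For an order, take the at most $|Q|+1$ intervals left by $Q$. The complement of each is the union of a prefix and a suffix, so \eqref{eq:prod} applies. For a tree with $|Q|\ge2$, use Lemma~\ref{lem:skel} and \eqref{eq:prod}. For a tree with $|Q|=1$, the set $V\setminus Q$ is itself a side.

Every row in $\cS_A$ belongs to $\cS_{A\cap Y}$ for some bag $Y$. Since $Y$ is disjoint from $Q$, the matrix $N[\cS_{A\cap Y},\cE_Q]$ is a submatrix of $N[\cE_Y,\cE_{\bar Y}]$. By \eqref{eq:N}, its rank is at most $w^2$. Summing over the bags gives $t+1\le2|Q|w^2\le2w^2\lambda(A)$.
\end{proof}

\section{Latent tree models and decision diagrams}\label{sec:models}

\subsection{Latent tree models}

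Consider a graphical model on a tree with $n\ge3$ leaves, whose inner nodes have degree three and are latent. Suppose that each latent variable has at most $w$ states and that the observed variables $Y_i$ take values in $\{0,\ldots,d\}$. Let $f(x)=\E\prod_ix_i^{Y_i}$. Conditioning on a latent endpoint of an edge makes its two sides independent, so the tree has $r$-width at most $w$. Theorem~\ref{th:tree} gives the following.

\begin{prop}
For fixed $w$, a tree tensor network of constant width that represents the law of $(Y_1,\ldots,Y_n)$ can be computed in randomized polynomial time from exact values of its generating function.
\end{prop}

No rank condition on the transition matrices is needed, and $w$ may exceed the number of observed states. The output need not use the original tree or have nonnegative entries, and we do not treat sampling error.

\begin{rem}
At $a=(1,\ldots,1)$, the entries of $H(a)$ with $i\ne j$ are the covariances of $\binom{Y_i}{e}$ and $\binom{Y_j}{e'}$. At another positive point they are rescaled covariances under an exponential tilt of the law. The tilt is needed. If $Y_3$ is the parity of two independent fair bits $Y_1$ and $Y_2$, then all the untilted covariances vanish, although the variables are dependent.
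\end{rem}

\subsection{Ordered binary decision diagrams}

The \emph{diagram width} of a Boolean function in a given order is the largest number of distinct subfunctions obtained by fixing a prefix. It is the width of its smallest layered ordered binary decision diagram.

\begin{prop}
Let a Boolean function be given by a read-once branching program of size $s$, and suppose that it has diagram width $w$ in some order. An order of diagram width at most $2^{2^{72w^4}}$ can be found in randomized time $2^{O(w^2)}\poly(n,s)$.
\end{prop}

\begin{proof}
The zero function is trivial. Otherwise, work over a large field of characteristic two. Give a node that tests $x_i$ the value $(1-x_i)p_0+x_ip_1$, where $p_0$ and $p_1$ are the values of its successors. This evaluates the multilinear extension $f$. By a change of basis, $r(A)$ is the rank of the $0/1$ matrix of values of the function across the cut. The number of distinct rows of this matrix lies between $r(A)$ and $2^{r(A)}$. Now apply Theorem~\ref{th:main}.
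\end{proof}

\section{Hardness for constant width}

We finally show that the width in Theorem~\ref{th:main} cannot be reduced to $w$, or to $w^{2-\epsilon}$ for any fixed $\epsilon>0$, unless NP has randomized polynomial-time algorithms.

\begin{thm}\label{th:hard}
Fix a field and an integer $\beta\ge6$. Given a formula for a polynomial of degree less than $6\beta^2$ in each variable, it is NP-hard to distinguish between the following cases:
\begin{enumerate}
\item[(i)] some order has $r$-width at most $6\beta$;
\item[(ii)] every order has $r$-width at least $\beta^2+5$.
\end{enumerate}
In particular, it is NP-hard to decide whether there is an ROABP of width $36$.
\end{thm}

A polynomial can impose several cut constraints at once. Let $\mathcal H_0,\ldots,\mathcal H_5$ be families of nonempty subsets of $V$, which we call hyperedges of colours $0,\ldots,5$. Assume that each vertex lies in at most two hyperedges of each colour. A hyperedge is \emph{cut} by $A$ if it meets both $A$ and $\bar A$. Let $\gamma_c(A)$ be the number of cut hyperedges of colour $c$.

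\begin{lem}\label{lem:colours}
One can construct in polynomial time a formula for a polynomial of individual degree less than $6\beta^2$ such that $r(A)=\sum_{c=0}^5\beta^{\gamma_c(A)}$ whenever $\emptyset\ne A\ne V$.
\end{lem}

\begin{proof}
At each vertex $v$, give the hyperedges $h\in\mathcal H_c$ that contain it distinct labels $j_c(v,h)\in\{0,1\}$. Set
$$
g_c=\prod_{h\in\mathcal H_c}\;\sum_{t=0}^{\beta-1}\;\prod_{v\in h}x_v^{\,t\beta^{j_c(v,h)}},
\qquad
f=\sum_{c=0}^5g_c\prod_{v\in V}x_v^{\,c\beta^2}.
$$
The monomials of $g_c$ correspond to the choices of a value $t_h$ for each $h\in\mathcal H_c$, and all have coefficient $1$. The exponents on $A$, read in base $\beta$, record exactly the values $t_h$ for which $h$ meets $A$. The same holds for $\bar A$. A row and a column thus combine to a monomial of $g_c$ exactly when they agree on the cut hyperedges. Apart from zero rows and columns, the coefficient matrix of $g_c$ is therefore block diagonal with $\beta^{\gamma_c(A)}$ all-ones blocks. Since $g_c$ has individual degree less than $\beta^2$, the six summands of $f$ occupy disjoint rows and disjoint columns.
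\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
Call an order \emph{good} if every prefix cuts at most one hyperedge of each colour. By Lemma~\ref{lem:colours}, a good order has $r$-width at most $6\beta$, and any other order has $r$-width at least $\beta^2+5$. So it suffices to show that the existence of a good order is NP-hard to decide.

We reduce from bin packing with numbers written in unary, which is NP-complete \cite{GJ}. Given positive integers $a_1,\ldots,a_s$, $B$ and $M$, the question is whether the $a_j$ can be divided into at most $M$ groups, each of sum at most $B$.

Put $L=3B+3$ and $N=ML+1$. The \emph{frame} is a path $v_0,\ldots,v_N$ with edges $e_i=v_{i-1}v_i$. The edges with $i\equiv1\pmod L$ are \emph{walls}. Between the walls lie $M$ \emph{gaps} of $3B+2$ edges each. For every $j$, add a separate \emph{item} path with $3a_j+2$ edges. On each path, the $i$-th edge has \emph{type} $i\bmod3$. The colours are as follows.
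\begin{itemize}
\item For $c\in\{0,1,2\}$, colour $c$ contains the item edges of type $c$ and the frame edges of type $c+2\bmod3$.
\item Colour $3$ contains all frame edges.
\item Colour $4$ contains all item edges and all walls.
\item Colour $5$ contains $e_1$, $e_N$ and the hyperedge $h=V\setminus\{v_0,v_N\}$.
\end{itemize}
Each vertex lies in at most two hyperedges of each colour. When a frame edge of type $p$ and an item edge of type $q$ are both cut, the first three colours require that $p-q\not\equiv2\pmod3$.

\emph{From a packing to a good order.} List the frame from $v_0$ to $v_N$, and insert the items of the $l$-th group into the $l$-th gap, one after another. Begin when the first edge of the gap is cut. This edge has type $2$. For an item of size $a$, list its first vertex, so that $p-q\equiv1$. Next list its $3a+1$ interior vertices in order, with one frame vertex between each consecutive pair. Then list its last vertex. While the item has a cut edge, $p-q$ alternates between $1$ and $0$ modulo $3$.

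The frame has advanced by $3a$ edges, so its cut edge again has type $2$, and the next item can begin. A whole group advances the frame by at most $3B$ edges, so no wall is cut together with an item edge. The edges $e_1$ and $e_N$ are cut only by the prefixes $\{v_0\}$ and $V\setminus\{v_N\}$, and these do not cut $h$. The order is therefore good.

\emph{From a good order to a packing.} By colour $3$, the frame is listed from one end to the other. Reversing the whole order if necessary, we may assume that it starts at $v_0$. Just after $v_0$ is listed, $e_1$ is cut and $v_1$ is unlisted. Colour $5$ then shows that no vertex of $h$ has been listed, so $v_0$ comes first. In the same way, $v_N$ comes last. Hence every nonempty proper prefix cuts exactly one frame edge.

Call an item \emph{active} while one of its edges is cut. By colour $4$, each item is listed from one end to the other, no two items are active together, and no wall is cut while an item is active. So each item is active within a single gap.

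Listing an interior vertex of an item changes $q$ by $\pm1$, with the same sign throughout that item. Two such steps with no frame step between them would give all three values of $p-q$ modulo $3$, including the forbidden one. An item of size $a$ has $3a+1$ interior vertices, so the frame advances at least $3a$ times while it is active. The frame can advance only $3B+1$ times from one edge of a gap to the next edge of the same gap. Thus the sizes of the items in each gap sum to at most $B$, and the gaps give a packing.
\end{proof}

The polynomial in this reduction is given by a formula, so its black box can be simulated. Moreover, Lemma~\ref{lem:colours} computes the width of any proposed order. The hardness therefore applies to learning algorithms as well.

\end{document}
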